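\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\zv}{\IZ^\nu}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Proof of the Damanik--Goldstein Theorem]{A short proof of the Damanik--Goldstein theorem on the KdV equation with quasi-periodic initial data}
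\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Goldstein showed that small analytic quasi-periodic data with a Diophantine frequency vector generate a unique global solution of
$$
\partial_t u+\partial_x^3u+u\partial_xu=0
$$
whose Fourier coefficients decay exponentially, uniformly in time. Their proof rests on a multi-scale analysis of the inverse spectral problem for the quasi-periodic Schr\"odinger equation. We give a proof which imports from spectral theory only classical facts about Hill's equation. The inverse problem is handled by an explicit formula which continues the potential analytically in the phase. The decay rate obtained for the solution is arbitrarily close to that of the data.
\end{abstract}

\maketitle

\section{The Main Results}

The Korteweg--de Vries equation
\begin{equation}\label{kdv}
\partial_t u+\partial_x^3u+u\partial_xu=0
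\end{equation}
is tied to spectral theory by the fact that its flow does not move the spectrum of
$$
H=-\frac{d^2}{dx^2}+q,\qquad q=-\frac u6 .
$$
For periodic data this leads to a complete theory; see \cite{Lax,Mar}. We are concerned with quasi-periodic data,
\begin{equation}\label{data}
u_0(x)=\sum_{n\in\zv}c(n)e^{ixn\omega},\qquad \omega\in\IR^\nu .
\end{equation}
Here $n\omega=\sum_j n_j\omega_j$, and $|\cdot|$ will denote the $\ell^1$-norm of a vector. The gaps of $H$ are now typically dense, and the usual conserved integrals do not control the decay of the Fourier coefficients. The problem appears in Deift's list \cite{De}. Tsugawa \cite{Tsu} constructed local solutions. Damanik and Goldstein \cite{DG2} proved the two theorems below, the first of which is local.

\begin{thma}
Let $|c(n)|\le B_0e^{-\ka|n|}$ with $B_0,\ka>0$. For some $t_0=t_0(B_0,\ka,\omega)>0$, the problem \eqref{kdv}, \eqref{data} has a solution
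\begin{equation}\label{sol}
u(t,x)=\sum_{n\in\zv}c(t,n)e^{ixn\omega}
\end{equation}
on $[0,t_0]\times\IR$ with $|c(t,n)|\le2B_0e^{-\ka|n|/2}$.

If $n\omega\ne0$ for all $n\neq0$, then every solution $v=\sum_nh(t,n)e^{ixn\omega}$ of the same problem with $|h(t,n)|\le Be^{-\rho|n|}$ for some $B,\rho>0$ coincides with $u$ on a time interval $[0,t_1)$, $t_1>0$.
\end{thma}

The proof in \cite{DG2} expands the Picard iterates over trees. Papenburg \cite{Pa} replaced this by a short contraction argument, which we reproduce in Section~\ref{sec.3}. Our subject is the global theorem.

\begin{thmb}
Let $0<a_0<1$, $b_0>\nu-1$, and suppose that
\begin{equation}\label{dio}
|n\omega|\ge2\pi a_0|n|^{-b_0},\qquad n\in\zv\setminus\{0\}.
\end{equation}
For $0<\ka_*<\ka_0$ there is $\ve^{(1)}=\ve^{(1)}(\ka_0,\ka_*,a_0,b_0)>0$ with the following property. If $u_0$ is real and $|c(n)|\le\ve e^{-\ka_0|n|}$ with $0<\ve\le\ve^{(1)}$, then \eqref{kdv}, \eqref{data} has a solution \eqref{sol} on $[0,\infty)\times\IR$ with
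\begin{equation}\label{goal}
|c(t,n)|\le\ve^{1/4}e^{-\ka_*|n|}.
\end{equation}
Every solution $v=\sum_nh(t,n)e^{ixn\omega}$ of the same problem on $[0,\infty)\times\IR$ with $|h(t,n)|\le Be^{-\rho|n|}$ for some $B,\rho>0$ equals $u$.
\end{thmb}

Theorem~B of \cite{DG2} is the case $\ka_*=\ka_0/8$, $\ve=\ve^{(1)}$.

\begin{remark}
That $u_0$ is real is implicit in \cite{DG2}, where $H$ has to be self-adjoint. The assumption cannot be dropped: for $u_0=i\delta+\delta e^{ix}$, $\delta>0$, one finds $|c(t,1)|=\delta e^{\delta t}$.
\end{remark}

The proof of Theorem~B in \cite{DG2} combines Theorem~A and the conservation of the spectrum with two estimates. The \emph{direct} one says that decay of the Fourier coefficients implies decay of the gaps, and the \emph{inverse} one is its converse. Both come from the 185-page multi-scale analysis in \cite{DG1}. That analysis also underlies the later descriptions of the isospectral torus \cite{DGL} and of the associated comb domains \cite{BDGL}. Other methods now give uniqueness of bounded solutions \cite{CKV} and global existence for real data with bounded derivatives \cite{Wa}. The bounds in \cite{Wa} grow with time and do not yield \eqref{goal}.

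We keep the scheme of \cite{DG2} and give short proofs of the two estimates. We first replace $\omega$ by a rational vector, so that $q$ is periodic, and look for bounds independent of the period. The direct estimate then follows from a single KAM lemma. \emph{The inverse estimate needs no induction on scales.} We construct a vector function $g$, holomorphic in the upper half-plane, whose real part equals $n/2$ on the gap with label $n$ and whose imaginary part $f$ is bounded. The hull of $q$ at the phase $\theta$ is then expressed through the inverse of the compression of $e^{2\theta f(H)}$ to a half-line. This compression remains invertible for complex $\theta$ as long as $|\Im(2\theta f)|<\pi/2$, which gives the required strip of analyticity.

Several ingredients are borrowed. Rational approximation with a quotient length on the frequencies is due to Damanik, Goldstein and Luki\'c \cite{DGL}. The closest statements to our Corollaries~\ref{cor:direct} and~\ref{cor:inverse} are those of \cite{BDGL}. The KAM lemma combines the resonant rotations of Eliasson \cite{El} with the removal of all non-resonant modes at once, due to Hou and You \cite{HY}. See \cite{LYZZ} for gap estimates by KAM methods and \cite{WY} for KAM with general length functions. Recovering a potential from a reproducing kernel is the method of Sodin and Yuditskii \cite{SY}. Our formula is of Gelfand--Levitan type, and it is modeled on the solution of integrable flows by factorization; compare \cite{DLT,Ko}. What is new, as far as we know, is the function $g$ and its use for continuation in the phase.

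Section~\ref{sec.2} contains the direct estimate, Corollary~\ref{cor:direct}, and the inverse estimate, Corollary~\ref{cor:inverse}. Theorems~A and~B are proved in Section~\ref{sec.3}.

\section{Preliminary Lemmas}\label{sec.2}

Assume \eqref{dio}. Put $b=b_0+1$ and $\ka_j=\ka_0-j(\ka_0-\ka_*)/4$ for $j=1,2,3$. Constants called $C$, and all smallness conditions, depend only on $\ka_0,\ka_*,a_0,b_0$. Since $\nu<b$, this covers dependence on $\nu$. We always assume that $\ve$ is small.

\begin{lemma}\label{lem:rational}
For a positive integer $M$, let $\omega^{(M)}_j=\lfloor M\omega_j\rfloor/M$. If $n\omega^{(M)}\ne0$, then $|n\omega^{(M)}|\ge a_0|n|^{-b}$.
\end{lemma}

\begin{proof}
If $1/M\ge a_0|n|^{-b}$, use $n\omega^{(M)}\in M^{-1}\IZ$. Otherwise $|n\omega^{(M)}-n\omega|\le|n|/M\le a_0|n|^{-b_0}$, and \eqref{dio} applies.
\end{proof}

Fix $M$ so large that $\tilde\omega=\omega^{(M)}\neq0$. Define $T>0$ and a length $\ell$ by
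$$
\Gamma=\{n\tilde\omega:n\in\zv\}=\frac{2\pi}T\IZ,\qquad \ell(\xi)=\min\{|n|:n\tilde\omega=\xi\},\quad\xi\in\Gamma,
$$
and let $n(\xi)$ attain the minimum. Then $\ell$ is even and subadditive, and
\begin{equation}\label{dio2}
|\xi|\ge a_0\ell(\xi)^{-b},\qquad\xi\in\Gamma\setminus\{0\}.
\end{equation}
Sums over $\Gamma$ will be bounded using $\sum_\xi\Phi(\ell(\xi))\le\sum_n\Phi(|n|)$ for $\Phi\ge0$. For a $T$-periodic function $p=\sum_{\xi}\hat p(\xi)e^{i\xi x}$ we write $\langle p\rangle=\hat p(0)$ and $\|p\|_\ka=\sum_\xi|\hat p(\xi)|e^{\ka\ell(\xi)}$.

\begin{remark}\label{rem:floquet}
We list the classical facts that we use; see \cite{MO}, \cite{Mar}, \cite[Ch.~XXI]{Ti}, \cite[\S XIII.16]{RS} and \cite{Lax}. None of them involves uniformity in $T$. Let $q$ be real, smooth and $T$-periodic. Let $\cS$ be the spectrum of $H$ in $L^2(\IR)$, $E_0=\min\cS$, $\Omega=\IC\setminus\cS$, and let $\Delta(z)$ be half the trace of the monodromy matrix.

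(F1) A branch of the quasi-momentum $k=T^{-1}\arccos\Delta$ maps the upper half-plane $\IC_+$ conformally onto the first quadrant with the slits
$$
\{\xi/2+is:0<s\le L_\xi\},\qquad 0<\xi\in\Gamma,\quad L_\xi\ge0,
$$
removed. It extends continuously to $\IR$. It takes $(-\infty,E_0)$ to the imaginary half-axis, $\cS$ to the real half-axis, and the gaps to the non-empty slits. We label the gaps by $\xi$. If $k(E)=\xi/2+iL$ with $E$ in a gap, then $H\psi=E\psi$ has a real solution with $\psi(x+T)=\pm e^{LT}\psi(x)$ and $\xi T/2\pi$ zeros per period. On $\cS$ one has $|E-k(E)^2|\le\|q\|_{L^\infty}$.

We set $k(\bar z)=-\overline{k(z)}$. By $\partial\Omega$ we mean the two sides of $\cS$, oriented with $\Omega$ on the left. Up to a discrete set, $k$ identifies $\partial\Omega$ with $\IR$.

(F2) Let $\psi_\pm(x,z)$ be the Floquet solutions with multipliers $e^{\pm ikT}$ and $\psi_\pm(0,z)=1$, and let $W=\psi_-'\psi_+-\psi_-\psi_+'$. For all $x,y$ the function $\psi_-(x,z)\psi_+(y,z)/W(z)$ is holomorphic in $\Omega$. It is continuous up to $\partial\Omega$, apart from inverse square root singularities at the edges of $\cS$. For $x\le y$ it is the kernel of $(H-z)^{-1}$. On $\partial\Omega$ one has $\psi_-=\overline{\psi_+}$, and
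$$
\cF\phi(z)=\int\phi(x)\psi_+(x,z)\,dx
$$
defines a unitary map of $L^2(\IR)$ onto $L^2(\partial\Omega,\mu)$ which turns $H$ into multiplication by $z$. Here
\begin{equation}\label{mu}
d\mu=\frac{dz}{2\pi iW(z)},\qquad \langle|\psi_+|^2\rangle\,d\mu=\frac{dk}{2\pi}.
\end{equation}

(F3) On the circles $|z|=((j+\frac12)\pi/T)^2$, $j\to\infty$, one has $\psi_\pm=e^{\pm ikx}(1+o(1))$ and $|W|\sim2|z|^{1/2}$. For $z=-R^2$, $R\to\infty$, one has $\psi_+'/\psi_+=-R-q/(2R)+O(R^{-2})$. These asymptotics are uniform in $x$.

(F4) Along a smooth real $T$-periodic solution of \eqref{kdv}, the function $\Delta$ and the mean $\langle q\rangle$ are conserved. Hence so are the heights $L_\xi$.
\end{remark}

Our first task is to bound the heights $L_\xi$ for a small potential.

\begin{defi}
Identify $\IR^2$ with $\IC$. A real $T$-periodic $2\times2$ matrix function acts by $FY=pY+r\bar Y$. We write $F=(p,r)$, $J=(i,0)$, and $\|F\|_\ka=\|p\|_\ka+\|r\|_\ka$. This norm is submultiplicative, it equals the operator norm on constant matrices, and $\operatorname{tr}F=2\Re p$. Let $\alpha\in\IR$, $\xi\in\Gamma$, $L>0$. We say that $\alpha J+F$ has \emph{type} $(\xi,L)$ if it is traceless and $Y'=(\alpha J+F)Y$ has a solution
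$$
Y(x)=\exp\big((L+i\xi/2)x+\varphi(x)\big)
$$
with $\varphi$ continuous and $T$-periodic.
\end{defi}

Averaging $Y'/Y$ gives $L+i(\xi/2-\alpha)=\langle p+r\bar Y/Y\rangle$. Hence
\begin{equation}\label{type}
L\le\|r\|_0,\qquad|\xi-2\alpha|\le2\|F\|_0 .
\end{equation}
The type is unchanged by a substitution $Y\to BY$ if $B$ is a contractible $T$-periodic $C^1$ loop in $SL(2,\IR)$, since $BY/Y$ is then periodic with winding number zero. For $\zeta\in\Gamma$, the substitution $Y\to e^{-i\zeta x/2}Y$ preserves $L$ and acts by
\begin{equation}\label{rot}
(\alpha,p,r,\xi)\longmapsto(\alpha-\zeta/2,\ p,\ e^{-i\zeta x}r,\ \xi-\zeta).
\end{equation}

\begin{lemma}\label{lem:kam}
Let $\ka_2\le\ka\le\ka_0$, let $\eta>0$ be small, and put $K=(a_0/(40\eta))^{1/(4b)}$. Suppose that $\alpha J+F$ has type $(\xi,L)$ with $\xi\ne0$, and that $\|F\|_\ka\le\eta$. Then either $L\le2\eta e^{-\ka\ell(\xi)}$, or there is $\alpha_+J+F_+$ of type $(\xi_+,L)$ with $\xi_+\ne0$ and
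$$
\|F_+\|_{\ka-1/K}\le\eta_+:=\tfrac12\eta\,e^{-\ka_0\ell(\xi-\xi_+)} .
$$
\end{lemma}

\begin{proof}
\emph{Step 1: removal of the non-resonant modes.} Call a frequency $\zeta$ resonant in $p$ if $|\zeta|<20\eta$, and resonant in $r$ if it belongs to $\mathcal R=\{\zeta\in\Gamma:|\zeta-2\alpha|<20\eta\}$. The substitution $Y=(1+Z)\tilde Y$ turns $\alpha J+F$ into $\alpha J+G$ if
\begin{equation}\label{conj}
Z'-\alpha[J,Z]+G=F+FZ-ZG .
\end{equation}
The operator $Z\mapsto Z'-\alpha[J,Z]$ multiplies the Fourier coefficients of the two components by $i\zeta$ and $i(\zeta-2\alpha)$. So every $U$ is uniquely of the form $Z'-\alpha[J,Z]+G$ with $Z$ non-resonant and $G$ resonant, and then $\|Z\|_\ka\le\|U\|_\ka/(20\eta)$ and $\|G\|_\ka\le\|U\|_\ka$. As a function of $U$, the right side of \eqref{conj} maps the ball $\|U\|_\ka\le2\eta$ into itself with Lipschitz constant at most $1/4$. Its fixed point solves \eqref{conj}, with $\|Z\|_\ka\le1/10$.

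Dividing $1+Z$ by the square root of its determinant replaces $G$ by its traceless part. We thus obtain $\alpha J+G$ of type $(\xi,L)$, with $G$ resonant and $\|G\|_\ka\le2\eta$.

\emph{Step 2: rotation.} By \eqref{type}, $\xi\in\mathcal R$. If $\xi$ minimizes $\ell$ on $\mathcal R$, then \eqref{type} applied to $G$ gives $L\le2\eta e^{-\ka\ell(\xi)}$, and we are done. Otherwise let $\zeta_0\ne\xi$ be a minimizer. Put $\zeta_*=\zeta_0$ if $\ell(\zeta_0)\le K^2$, and $\zeta_*=0$ if not. Apply \eqref{rot} with $\zeta_*$. The new label $\xi_+=\xi-\zeta_*$ is non-zero.

Let $m=\max(1,\ell(\zeta_*))\le K^2$. Every non-zero frequency $\zeta$ of the new matrix has $\ell(\zeta)\ge K^2m$. Indeed, either $|\zeta|<40\eta$, and then $\ell(\zeta)\ge K^4$ by \eqref{dio2}; or $\zeta\in\mathcal R$ and $\ell(\zeta_0)>K^2$, and then $m=1$. So the new matrix is $A_0+F_1$ with $A_0$ constant and
$$
\|F_1\|_{\ka-1/K}\le2\eta e^{\ka m}e^{-Km}\le\tau^2,\qquad\tau:=e^{(\ka_0-K)m/2}.
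$$
Since $K$ is a negative power of $\eta$ up to a constant factor, $3\tau\le\frac12\eta e^{-\ka_0m}\le\eta_+$ for small $\eta$.

\emph{Step 3: the constant part.} The $r$-component of $A_0$ has modulus at most $2\eta$. After a constant rotation we may therefore assume that
$$
A_0=\begin{pmatrix}0&-c_1\\c_2&0\end{pmatrix},\qquad|c_1|\le|c_2|,\quad|c_1-c_2|\le1 .
$$
For $\tau\le s\le1$, conjugation by $\operatorname{diag}(s^{-1/2},s^{1/2})$ replaces $(c_1,c_2)$ by $(c_1/s,sc_2)$, and $F_1$ by a matrix of norm at most $\tau$.

If $|c_1|\le\tau^2|c_2|$, then $|c_2|\le2$. With $s=\tau$ the whole matrix has norm at most $3\tau$, and we take $\alpha_+=0$. Otherwise choose $s=|c_1/c_2|^{1/2}$. Then $A_0$ becomes either $\alpha_+J$, as desired, or $\left(\begin{smallmatrix}0&c\\c&0\end{smallmatrix}\right)$. In the latter case $|(\arg Y)'-c\cos(2\arg Y)|\le\tau$. Since $\xi_+\neq0$, the function $\arg Y$ is unbounded, which forces $|c|\le\tau$. So $\alpha_+=0$ works again.
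\end{proof}

\begin{corollary}\label{cor:direct}
If $q$ is real and $\|q\|_{\ka_1}\le C\ve$, then
\begin{equation}\label{heights}
L_\xi\le C\ve^{1/2}(1+\xi)^{-1}e^{-\ka_2\ell(\xi)},\qquad0<\xi\in\Gamma .
\end{equation}
\end{corollary}

\begin{proof}
Assume $L_\xi>0$. Take $E$ with $k(E)=\xi/2+iL_\xi$, and $\psi$ as in (F1). Put $\gamma=\|q\|_{\ka_1}$ and $s=\sqrt{E+2\gamma}\ge\sqrt\gamma$. Then $Y=\psi'+is\psi$ solves
$$
Y'=isY+s^{-1}(q+2\gamma)\Im Y .
$$
The argument of $Y$ meets $\pi\IZ$ exactly at the zeros of $\psi$, and it increases there. So this system has the form $sJ+F$ and is of type $(\xi,L_\xi)$, with $\|F\|_{\ka_1}\le\eta_0:=3\gamma/s\le3\sqrt\gamma$. By \eqref{type}, $\xi\le8s$. Thus $(1+\xi)\eta_0\le C\ve^{1/2}$.

Apply Lemma~\ref{lem:kam} repeatedly, starting from $\ka=\ka_1$, to obtain bounds $\eta_j\le2^{-j}\eta_0$ and labels $\xi_j$. The total loss in $\ka$ is at most $C\eta_0^{1/(4b)}<\ka_1-\ka_2$. By subadditivity of $\ell$, the quantity $\eta_je^{-\ka_2\ell(\xi_j)}$ does not increase. Since $0<L_\xi\le\eta_j$, the first alternative of the lemma must occur at some step. It gives $L_\xi\le2\eta_0e^{-\ka_2\ell(\xi)}$.
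\end{proof}

We now prove a converse. \emph{For the rest of this section, $q$ is any real smooth $T$-periodic function which satisfies $\|q\|_{L^\infty}\le1$ and \eqref{heights}.} Put $L_{-\xi}=L_\xi$, $\Xi=\{\xi\ne0:L_\xi>0\}$, and
$$
\delta_\xi=\frac{\ve^{1/3}e^{-\sqrt{\ell(\xi)}}}{1+|\xi|},\qquad A_\xi=\Big(\frac\xi2-\delta_\xi,\frac\xi2+\delta_\xi\Big),\qquad A=\bigcup_{\xi\in\Xi}A_\xi .
$$
The model for the next lemma is $\log(k-\xi/2)$. Its imaginary part is bounded, while its real part changes by at least about $\ka_2\ell(\xi)$ between the scales $\delta_\xi$ and $L_\xi$.

\begin{lemma}\label{lem:g}
There is a holomorphic $g:\IC_+\to\IC^\nu$, continuous up to $\IR$ outside a discrete subset of $\cS$, such that

$(1)$ $\Re g=n(\xi)/2$ on the gap with label $\xi$, and $\Re g=0$ on $(-\infty,E_0)$;

$(2)$ $|\Im g|\le\pi/(4\ka_3)$;

$(3)$ $\Im g(E)=0$ for almost every $E\in\cS$ with $k(E)\notin A$.
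\end{lemma}

\begin{proof}
For distinct $\xi,\zeta\in\Xi$ let $d_{\xi\zeta}=|\xi-\zeta|/2$. By \eqref{dio2}, $d_{\xi\zeta}\ge\frac12a_0(\ell(\xi)+\ell(\zeta))^{-b}$. Thus
\begin{equation}\label{sep}
\delta_\zeta/d_{\xi\zeta}\le C\ve^{1/3}\ell(\zeta)^be^{-\sqrt{\ell(\zeta)}}\le\tfrac14\qquad\text{if }\ell(\zeta)\ge\ell(\xi).
\end{equation}
In particular, intervals $A_\xi$ with the same value of $\ell$ are disjoint.

\emph{Step 1: a family of candidates.} Let $\beta=(\beta_\xi)_{\xi\in\Xi}$ be an odd family in $\IR^\nu$ with $\|\beta\|=\sup|\beta_\xi|<\infty$. Define an even step function $f$ on $\IR$ as follows. Off $A$ let $f=0$. For $t\in A$ let
$$
f(t)=\beta_\xi\sgn(t-\xi/2),
$$
where $\xi$ has the largest $\ell$ among the labels with $t\in A_\xi$.

Integrating $f\circ k$ against the harmonic measure of $\Omega$ gives a harmonic function on $\Omega$, bounded by $\|\beta\|$. It is symmetric under $z\to\bar z$, so its normal derivative vanishes on $\IR\setminus\cS$. In $\IC_+$ write it as $\Im g$ with $g$ holomorphic. Then $\Re g$ is constant on each component of $\IR\setminus\cS$. Normalize this constant to be $0$ on $(-\infty,E_0)$, and call it $v_\xi$ on the gap $\xi$. The vectors $v_\xi$ depend linearly on $\beta$. We claim that
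\begin{equation}\label{periods}
\Big|v_\xi-\frac2\pi N_\xi\beta_\xi\Big|\le C\sqrt{\ell(\xi)}\,\|\beta\|,\qquad N_\xi:=\log\frac{\delta_\xi}{L_\xi}.
\end{equation}

This claim proves the lemma. Indeed, by \eqref{heights},
$$
N_\xi\ge\tfrac16\log(1/\ve)+\ka_2\ell(\xi)-\sqrt{\ell(\xi)}-C .
$$
So $N_\xi>0$, $\sqrt{\ell(\xi)}/N_\xi=o(1)$ and $\ka_2\ell(\xi)/N_\xi\le1+o(1)$ as $\ve\to0$, uniformly in $\xi$, $q$ and $\tilde\omega$. The map $\beta\mapsto(\pi v_\xi/(2N_\xi))_{\xi>0}$ therefore differs from the identity by $o(1)$ in norm. A Neumann series solves the equations $v_\xi=n(\xi)/2$ with $\|\beta\|\le(1+o(1))\pi/(4\ka_2)\le\pi/(4\ka_3)$.

\emph{Step 2: a Cauchy formula.} To prove \eqref{periods} we may take $\|\beta\|=1$. Regard $g$ as a function of $k$, and extend it by the reflections $g(-\bar k)=-\overline{g(k)}$ and $g(\bar k)=\overline{g(k)}$. It is then holomorphic off $\IR$ and the segments $I_\zeta=[\zeta/2-iL_\zeta,\zeta/2+iL_\zeta]$, $\zeta\in\Xi$. Only $\Im g$ jumps across these lines. The jump is $2f$ on $\IR$. Denote it by $2\varrho$ on the segments, so that $|\varrho|\le1$. Then
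\begin{equation}\label{cauchy}
\Re g(k)=\frac1\pi\Re\Big(\int_\IR\frac{f(t)\,dt}{t-k}+\sum_{\zeta\in\Xi}\int_{I_\zeta}\frac{\varrho(t)\,dt}{t-k}\Big).
\end{equation}
To see this, subtract from $g$ the Cauchy integral on the right. By the Plemelj formulas the difference is holomorphic off a discrete set. Its imaginary part is bounded, because $\Im(dt/(t-k))=d\arg(t-k)$ and the segments are at least $\pi/T$ apart and have summable lengths. So the singularities are removable and the difference is constant. Letting $k\to i\infty$ shows that the constant has real part zero.

\emph{Step 3: evaluation on a slit.} We evaluate \eqref{cauchy} at $k=\xi/2+is$, $L_\xi/2<s<L_\xi$, where the left side is $v_\xi$. The term $\zeta=\xi$ is a Hilbert transform of $\varrho|_{I_\xi}$. As the Hilbert transform is bounded on $L^2$, we can choose $s$ so that this term is at most $C$.

For $\zeta\ne\xi$ use $|t-k|\ge d_{\xi\zeta}^{\sigma}|\Im(t-k)|^{1-\sigma}$ with $\sigma=1/(2b)$. These segments contribute at most
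$$
C\sum_{\zeta\neq\xi}(L_\zeta/d_{\xi\zeta})^\sigma\le C\sum_\zeta L_\zeta^\sigma\sqrt{\ell(\xi)+\ell(\zeta)}\le C\sqrt{\ell(\xi)} .
$$

Next consider $A\setminus A_\xi$, and put $d=\ve^{1/3}/(1+\xi)$. The part where $|t-\xi/2|\le d$ contributes at most $2\log(d/\delta_\xi)=2\sqrt{\ell(\xi)}$. The part where $d<|t-\xi/2|\le1$ has measure at most $Cd$, and the rest has measure at most $C$. So each of these contributes at most $C$.

Finally, on $A_\xi$ the function $f$ differs from $\beta_\xi\sgn(t-\xi/2)$ only on intervals $A_\zeta$ with $\ell(\zeta)>\ell(\xi)$. By \eqref{sep}, the resulting error is at most $C\sum\delta_\zeta/d_{\xi\zeta}\le C$. What remains is
$$
\frac{\beta_\xi}\pi\int_{-\delta_\xi}^{\delta_\xi}\frac{|t|\,dt}{t^2+s^2}=\frac{\beta_\xi}\pi\log\Big(1+\frac{\delta_\xi^2}{s^2}\Big),
$$
which is within $C$ of $\frac2\pi N_\xi\beta_\xi$. This proves \eqref{periods}.
\end{proof}

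We will apply the following Paley--Wiener property to exponentials built from $g$.

\begin{lemma}\label{lem:pw}
Let $x\in\IR$. Let $\lambda$ be holomorphic in $\Omega$ and continuous up to $\partial\Omega$ outside a discrete set, with $|\lambda|e^{x\Im k}$ bounded. Then $\Lambda=\cF^{-1}\lambda\cF$ maps $L^2(y,\infty)$ into $L^2(y+x,\infty)$ for every $y$, and
\begin{equation}\label{eigen}
\int(\Lambda\phi)\,\psi_+(\cdot,z_0)=\lambda(z_0)\int\phi\,\psi_+(\cdot,z_0),\qquad\phi\in L^2(y,\infty),\quad z_0<E_0 .
\end{equation}
\end{lemma}

\begin{proof}
As $\Lambda$ is bounded, we may assume that $\phi$ has compact support. For almost every $s<y+x$,
$$
[(H-z_0)^{-1}\Lambda\phi](s)=\frac1{2\pi i}\int_{\partial\Omega}\frac{\lambda(z)\psi_-(s,z)\cF\phi(z)}{W(z)(z-z_0)}\,dz=\frac{\psi_-(s,z_0)}{W(z_0)}\lambda(z_0)\cF\phi(z_0).
$$
The first equality is (F2). The second is the residue theorem, since on the circles in (F3) the integrand is $O(|z|^{-3/2}e^{(s-x-y)\Im k})$. Applying $-d^2/ds^2+q-z_0$ shows that $\Lambda\phi=0$ on $(-\infty,y+x)$. By the formula for the resolvent kernel, the left side then equals $\psi_-(s,z_0)W(z_0)^{-1}\int(\Lambda\phi)\psi_+(\cdot,z_0)$. This gives \eqref{eigen}.
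\end{proof}

We can now write down the hull of $q$. Identify $L^2(\IR)$ with $L^2(\mu)$ by $\cF$, with inner products linear in the second entry. View $A$ as a subset of $\partial\Omega$. Let $\Pi$ be multiplication by $1_A$, and let $P=P_y$ be the orthogonal projection onto $L^2(y,\infty)$. Put
$$
e_y=1_A\,\psi_+(y,\cdot).
$$
For $E\in\partial\Omega$, Sobolev's inequality bounds $\sup_y(|\psi_+|^2+|\psi_+'|^2)$ by a $T$-dependent multiple of $(1+E^2)\langle|\psi_+|^2\rangle$. Also $\int_A(1+k^4)\,dk<\infty$, since $|\xi|\le|\tilde\omega|\ell(\xi)$. By \eqref{mu} and dominated convergence, $y\mapsto e_y$ is a bounded $C^1$ curve in $L^2(\mu)$. The definition of $\cF$ gives
\begin{equation}\label{rank1}
\Pi\phi=\int\phi(s)e_s\,ds\quad(\phi\in L^1\cap L^2),\qquad\Pi(P_y-P_{y'})\Pi=\int_y^{y'}e_s\langle e_s,\cdot\,\rangle\,ds .
\end{equation}

\begin{defi}\label{def:Q}
From now on let $f=\Im g|_\cS$. For $\theta\in\IC^\nu$ with $\max_j|\Im\theta_j|<\ka_3$, put
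$$
D=e^{2\theta f(H)}-1 .
$$
By Lemma~\ref{lem:g}, $D=\Pi D\Pi$ and $\sup|\Im(2\theta f)|<\pi/2$. Hence the real part of $1+D$ is bounded below by a positive constant, and $P(1+D)P$ is invertible on $L^2(y,\infty)$. Let $V$ be its inverse, extended by zero. We define
$$
X=D-DVD,\qquad\chi(y,\theta)=\langle e_y,Xe_y\rangle,\qquad Q(y,\theta)=q(y)+2\partial_y\chi(y,\theta).
$$
\end{defi}

The operator $X=\Pi X\Pi$ is holomorphic in $\theta$ and bounded uniformly in $y$, and $X(\theta)^*=X(\bar\theta)$. From $VDP=PDV=P-V$ we get
\begin{equation}\label{alg}
V=P-PXP,\qquad X=D-DPX=D-XPD .
\end{equation}
The last two identities imply, for every bounded operator $B$ commuting with $D$,
\begin{equation}\label{res}
X_{y'}-X_y=X_y(P_y-P_{y'})X_{y'},\qquad[B,X]=-X[B,P]X .
\end{equation}
By \eqref{rank1} and \eqref{res}, the derivative in the definition of $Q$ exists and equals
\begin{equation}\label{dchi}
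\partial_y\chi=\langle e_y',Xe_y\rangle+\langle e_y,Xe_y'\rangle+\chi^2 .
\end{equation}
So $Q$ is holomorphic in $\theta$ and real for real $\theta$, and $Q(y,0)=q(y)$.

\begin{lemma}\label{lem:cov}
For $x,y\in\IR$, $\theta\in\IR^\nu$ and $m\in\zv$,
$$
Q(y+x,\theta)=Q(y,\theta+x\tilde\omega+2\pi m).
$$
\end{lemma}

\begin{proof}
Put $\vartheta=x\tilde\omega+2\pi m$ and $\lambda=\exp(ixk-i\vartheta g)$ in $\IC_+$. On the gap $\xi$,
$$
\Re(xk-\vartheta g)=\tfrac12x\xi-\tfrac12\vartheta\,n(\xi)=-\pi m\,n(\xi)\in\pi\IZ ,
$$
and on $(-\infty,E_0)$ this real part vanishes. So $\lambda$ is real on $\IR\setminus\cS$ and extends to $\Omega$ by reflection. In $\IC_+$ we have $|\lambda|=\exp(-x\Im k+\vartheta\Im g)$. Hence Lemma~\ref{lem:pw} applies to $(\lambda,x)$ and to $(1/\lambda,-x)$, and $\Lambda$ maps $L^2(y,\infty)$ \emph{onto} $L^2(y+x,\infty)$. Moreover,
$$
\Lambda^*e^{2\theta f(H)}\Lambda=e^{2(\theta+\vartheta)f(H)} .
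$$

Let $\psi=\psi_+(\cdot,-R^2)$ with $R$ large, and consider
$$
\cK(y,\theta)=\sup_{0\ne\phi\in L^2(y,\infty)}\frac{|\int\phi\psi|^2}{\langle\phi,e^{2\theta f(H)}\phi\rangle}.
$$
Substituting $\Lambda\phi$ for $\phi$ and using \eqref{eigen}, we obtain
\begin{equation}\label{kernel}
\cK(y+x,\theta)=\lambda(-R^2)^2\,\cK(y,\theta+\vartheta).
\end{equation}
On the other hand, by the Cauchy--Schwarz inequality and \eqref{alg},
$$
\cK(y,\theta)=\langle P\psi,VP\psi\rangle=\|P\psi\|^2-\langle\Pi P\psi,X\Pi P\psi\rangle .
$$

Let $R\to\infty$ with everything else fixed. By (F3), $\psi(y+s)=\psi(y)e^{-Rs+O(s/R)}$ for $s\ge0$. Together with \eqref{rank1} this gives
$$
\|P\psi\|^2=\frac{\psi(y)^2}{2R}\big(1+O(R^{-2})\big),\qquad\Pi P\psi=\frac{\psi(y)}R\big(e_y+o(1)\big).
$$
Using (F3) once more for $\log\psi(y)$, we arrive at
$$
\log\cK(y,\theta)=-\log(2R)-2Ry-\frac{S(y,\theta)+o(1)}R,\qquad S(y,\theta):=\int_0^yq+2\chi(y,\theta).
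$$
Comparing \eqref{kernel} at two values of $y$ shows that $S(y+x,\theta)-S(y,\theta+\vartheta)$ does not depend on $y$. Since $\partial_yS=Q$, the lemma follows.
\end{proof}

It remains to bound $Q$ at one point $y$. The weight $w$ in the next proof is there to keep the bound independent of the size of $\omega$.

\begin{lemma}\label{lem:bound}
There is $y$ such that $|Q(y,\theta)-q(y)|\le C\ve^{1/3}$ whenever $0\le\Re\theta_j\le2\pi$ and $|\Im\theta_j|\le\ka_*$ for all $j$.
\end{lemma}

\begin{proof}
For such $\theta$ we have $|\Re(2\theta f)|\le C$ and $|\Im(2\theta f)|\le\pi\ka_*/(2\ka_3)$. So $D$, $V$ and $X$ have norms at most $C$.

Let $w(E)=(E+2)^{1/4}$, so that $w\ge1$ on $\partial\Omega$. There $\langle|\psi_+'|^2\rangle=\langle(E-q)|\psi_+|^2\rangle\le w^4\langle|\psi_+|^2\rangle$. By \eqref{mu} and (F1),
$$
\frac1T\int_0^T\big(\|we_y\|^2+\|w^{-1}e_y'\|^2\big)\,dy\le\frac1\pi\int_Aw^2\,dk\le C\sum_{\xi\in\Xi}(1+|\xi|)\delta_\xi\le C\ve^{1/3}.
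$$
Fix $y$ such that $\|we_y\|$ and $\|w^{-1}e_y'\|$ are at most $C\ve^{1/6}$.

Let $w_N=\min(w,N)$, and let $j$ be a positive integer. By \eqref{rank1} and Green's formula, the operator $\Pi[w_N,P_y-P_{y+jT}]\Pi$ has the kernel
$$
\frac{w_N(E)-w_N(E_1)}{E-E_1}\Big[e_s(E)\overline{e_s'(E_1)}-e_s'(E)\overline{e_s(E_1)}\Big]_{s=y}^{s=y+jT}.
$$
The quotient is at most $1/\max(w(E),w(E_1))$, and $|e_s|$, $|e_s'|$ are $T$-periodic in $s$. So the Hilbert--Schmidt norm is at most $4\|e_y\|\|w^{-1}e_y'\|\le C$. Taking the strong limit $j\to\infty$ gives $\|\Pi[w_N,P]\Pi\|\le C$. By \eqref{res}, $\|[w_N,X]\|\le C$. Letting $N\to\infty$, we conclude that $\|wXe_y\|\le C\|we_y\|$. Therefore
$$
|\langle e_y',Xe_y\rangle|\le\|w^{-1}e_y'\|\,\|wXe_y\|\le C\ve^{1/3}.
$$
The second term in \eqref{dchi} is the complex conjugate of the first one taken at $\bar\theta$. Finally, $|\chi|\le C\|e_y\|^2\le C\ve^{1/3}$.
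\end{proof}

\begin{corollary}\label{cor:inverse}
Let $q$ be real, smooth and $T$-periodic, with $\|q\|_{L^\infty}\le1$ and $|\langle q\rangle|\le C\ve$. If \eqref{heights} holds, then $q$ has an expansion
$$
q(x)=\sum_{n\in\zv}q_ne^{ixn\tilde\omega},\qquad q_{-n}=\overline{q_n},\qquad|q_n|\le C\ve^{1/3}e^{-\ka_*|n|}.
$$
\end{corollary}

\begin{proof}
Take $y$ from Lemma~\ref{lem:bound}. By Lemma~\ref{lem:cov}, $Q(y,\cdot)$ is $2\pi\zv$-periodic and $q(x)=Q(y,(x-y)\tilde\omega)$. Let $Q_n$ be the Fourier coefficients of $Q(y,\cdot)$, and put $q_n=Q_ne^{-iyn\tilde\omega}$. For $n\ne0$ the constant $q(y)$ does not contribute to $Q_n$, so the bound follows from Lemma~\ref{lem:bound} by shifting each $\theta_j$ by $\pm i\ka_*$. For $n=0$ it then follows from $\langle q\rangle=\sum_{n\tilde\omega=0}q_n$.
\end{proof}

\section{Proof of the Main Results}\label{sec.3}

\begin{proof}[Proof of Theorem A]
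We follow \cite{Pa}. For $r,\beta>0$ and $0<t_0\le r/(3\beta)$, consider the Banach space of families $c=(c(\cdot,n))_{n\in\zv}$ of continuous functions with finite norm
$$
\|c\|=\sum_n\sup_{0\le t\le t_0}e^{(r-\beta t)|n|}|c(t,n)| .
$$
Convolution in $n$ obeys $\|c*h\|\le\|c\|\|h\|$. Put $c_0(t,n)=e^{it(n\omega)^3}c(n)$ and
$$
\mathcal B(c,h)(t,n)=-\frac{in\omega}2\int_0^te^{i(t-\tau)(n\omega)^3}(c*h)(\tau,n)\,d\tau .
$$
Since $\int_0^t|n|e^{-\beta(t-\tau)|n|}\,d\tau\le1/\beta$, we have
\begin{equation}\label{bil}
\|\mathcal B(c,h)\|\le\frac{|\omega|}{2\beta}\|c\|\,\|h\| .
\end{equation}

Take $r=3\ka/4$. Then $\|c_0\|\le B_0\sum_ne^{-\ka|n|/4}$. By \eqref{bil}, for large $\beta$ the map $c\mapsto c_0+\mathcal B(c,c)$ is a contraction of the ball $\|c-c_0\|\le B_0$. Its fixed point satisfies $|c(t,n)|\le B_0e^{-\ka|n|}+B_0e^{-\ka|n|/2}$. Termwise differentiation shows that \eqref{sol} is a smooth solution of \eqref{kdv}. If $c(-n)=\overline{c(n)}$, the iteration preserves this symmetry, and the solution is real.

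Let $v$ be as in the uniqueness statement. By \eqref{kdv}, $\partial_tv$ is bounded. The frequencies $n\omega$ are distinct, so $h(t,n)$ is the mean value of $v(t,x)e^{-ixn\omega}$ over $x\in\IR$. Hence it is Lipschitz in $t$. Integrating \eqref{kdv} in $t$ and taking these mean values gives $\partial_th=i(n\omega)^3h-\frac i2(n\omega)\,h*h$, that is, $h=c_0+\mathcal B(h,h)$.

Now use the norm with $r<\min(\rho,\ka/2)$, on a correspondingly shorter interval. Then $\|c\|$ and $\|h\|$ are bounded independently of $\beta$. Since $c-h=\mathcal B(c+h,c-h)$, \eqref{bil} forces $c=h$ once $\beta$ is large. So $u=v$ for $t\le r/(3\beta)$, as long as both are defined. This time depends only on $\omega$ and on the decay bounds for $c$ and $h$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first solve the problem with $\omega^{(M)}$ in place of $\omega$, for large $M$. Since $u_0$ is real, $c(-n)=\overline{c(n)}$. Hence $u_0^{M}=\sum_nc(n)e^{ixn\omega^{(M)}}$ is real and $T$-periodic, and
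$$
\|u_0^M\|_{\ka_1}\le\sum_n|c(n)|e^{\ka_1|n|}\le C\ve .
$$
By Corollary~\ref{cor:direct}, the potential $-u_0^M/6$ satisfies \eqref{heights}. Its mean is at most $C\ve$ in modulus.

Call a function \emph{admissible} if it can be written as $\sum_nd(n)e^{ixn\omega^{(M)}}$ with $d(-n)=\overline{d(n)}$ and $|d(n)|\le\ve^{1/4}e^{-\ka_*|n|}$. The function $u_0^M$ is admissible. Suppose that a smooth real $T$-periodic solution $u^M$ with this initial value has been constructed up to a time $t'\ge0$, and that $u^M(t',\cdot)$ is admissible. Theorem~A continues it to $[t',t'+t_0]$, with $t_0$ independent of $t'$ and with $|u^M|\le C\ve^{1/4}\le1$ there. By (F4), the potential $-u^M(t,\cdot)/6$ has the same heights $L_\xi$ and the same mean as at time $0$. Since $6C\ve^{1/3}\le\ve^{1/4}$, Corollary~\ref{cor:inverse} shows that $u^M(t,\cdot)$ is admissible throughout the new interval. By induction, $u^M$ exists and is admissible for all $t\ge0$. The smallness required of $\ve$ depends only on $\ka_0,\ka_*,a_0,b_0$.

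Now let $M\to\infty$. Admissibility bounds each $x$-derivative of $u^M$ uniformly in $M$, $t$ and $x$. By \eqref{kdv}, the same holds for all mixed derivatives. So a subsequence converges locally uniformly, with all derivatives, to a solution $u$ of \eqref{kdv} on $[0,\infty)\times\IR$ with $u(0,\cdot)=u_0$.

Fix $t$. Along a further subsequence, each coefficient in an admissible expansion of $u^M(t,\cdot)$ converges. The limits $c(t,n)$ obey \eqref{goal}, and dominated convergence gives \eqref{sol}. This proves existence.

Finally, the decay bounds for $u$ and $v$ are uniform in time. The uniqueness argument in the proof of Theorem~A therefore applies on consecutive intervals of a fixed length, and $v=u$ for all $t\ge0$.
\end{proof}

\end{document}
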